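# Ferromagnetic Ground State of a Frustrated Spin-1/2 Ladder: Beyond the Two-Rung Matrix Product Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ferromagnetic ground state of the spin-1/2 Heisenberg ladder with leg, rung and diagonal exchange, for which Su obtained a sufficient condition by the matrix product approach. The condition is improved along its whole boundary, and explicit necessary conditions are given. The phase boundary is determined asymptotically in three limits. At both ends of Su's domain, its displacement from the spin-wave line is exactly half of what his condition allows. The boundary is not set by one- or two-magnon instabilities, and the transition is proved to be of first order in an explicit range of couplings.

## I. Introduction

The matrix product (MP) approach of Klümper, Schadschneider and Zittartz [1] constructs a state that minimizes every local interaction separately. Su [2] applied it to a ladder with antiferromagnetic legs and ferromagnetic rungs and diagonals. By diagonalizing the interaction of two rungs, he found a region in which the ground state is exactly known and ferromagnetic. Such cluster bounds go back to Anderson [3] and, for ferromagnets, to Bader and Schilling [4]. They give sufficient conditions, and leave open where the exact ground state really ends.

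Exact ferromagnetic boundaries were later found for generalized ladders by Kolezhuk and Mikeska [5] and by Dmitriev, Krivnov and Ovchinnikov [6]. Those solutions again rest on two-rung terms, and involve unequal diagonals or four-spin exchange. For Su's ladder the available information is numerical or perturbative. Its phase diagram was surveyed in Ref. [7]. Pan et al. [8] found numerically a first-order transition out of the ferromagnet, and Hida and Iino [9] found in a related ladder that the transition can precede the spin-wave instability. Hikihara and Starykh [10] derived an effective spin-1 model for strong rungs, from which the leading term of our Eq. (4c) follows formally. We know of no earlier rigorous improvement of Su's condition.

In this paper we bound the boundary from both sides and obtain its exact asymptotics. The results are stated in Sec. II. Section III gives bounds for general couplings, and Sec. IV treats the three limits.

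## II. A Frustrated Spin-1/2 Heisenberg Ladder

The Hamiltonian, on a periodic ladder with an even number $L$ of rungs, is

$$
H=\sum_{j}\Big\{J_1\sum_{n=1,2}\mathbf S_n(j)\cdot\mathbf S_n(j+1)+J_2\,\mathbf S_1(j)\cdot\mathbf S_2(j)+J_3\big[\mathbf S_1(j)\cdot\mathbf S_2(j+1)+\mathbf S_2(j)\cdot\mathbf S_1(j+1)\big]\Big\}.\tag{1}
$$

The multiplet of total spin $L$ has energy $E_F=L(2J_1+J_2+2J_3)/4$. Su's MP state belongs to it, being the sum of the two states polarized along $\pm x$. A long spin wave lowers the energy if $J_1+J_3>0$, so we take $J_1+J_3<0$ and put

$$
a=\frac{|J_1+J_3|}{2},\qquad q=\frac{|J_1-J_3|}{2a},\qquad h=-\frac{J_2}{a},\qquad U=(q-1)^2,\qquad \mu=h-2(q-1).\tag{2}
$$

For each $L$ there is a least $h$ for which $H\ge E_F$. Let $h_c(q)$ be its upper limit as $L\to\infty$, and let $\mu_c$ be the corresponding value of $\mu$. For $q\ne1$ write $\mu_c=g(q)U$. With $J=\max(J_1,J_3)=a(q-1)$, the phase boundary is then

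$$
-J_2=2J+g(q)\,\frac{2J^2}{|J_1+J_3|}.\tag{3}
$$

Spin-wave theory replaces $g$ by $0$. Su's condition, $0<J_1\le -J_2J_3/(J_2+2J_3)$ with $J_2,J_3<0$, concerns $q>1$ and replaces $g$ by $1$.

**Theorem.**

(a) *For all $q>0$, $q\neq1$, one has $1/(1+q)\le g<1$. Moreover $g\le 3/4$ for $q>1$, $g\le1/2$ for $q\ge15/7$, and $h_c>(q^2+1)/2$ for $q\ge3$.*

(b) *The boundary satisfies*

$$h_c=-1+\tfrac34q^2+O(q^3)\qquad(q\to0),\tag{4a}$$

$$h_c=2(q-1)+\tfrac12(q-1)^2+O(|q-1|^{8/3})\qquad(q\to1),\tag{4b}$$

$$h_c=\tfrac12q^2+\tfrac12+O(1/q)\qquad(q\to\infty).\tag{4c}$$

*In particular $g\to1/2$ both as $q\to1$ and as $q\to\infty$.*

(c) *For every $q>0$, $q\ne1$, there is an interval of $h$ below $h_c$ in which, for large $L$, no state with $S^z\ge L-2$ lies below $E_F$. For $q$ near $1$ the same holds for $S^z\ge L-c/|q-1|$, where $c>0$ is an absolute constant.*

(d) *For $0<q\le1/4$ the transition is of first order. The density of rung singlets jumps at $h_c$ by at least $1-2q/\mu_c>0$.*

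We first rewrite the local interaction. Let $\mathbf T_j,\mathbf D_j=\mathbf S_1(j)\pm\mathbf S_2(j)$. Let $n_j$ project on the rung singlet $|s\rangle$, and put $t_j=1-n_j$ and $N=\sum_j n_j$. Exchanging the two spins on every second rung reverses the sign of $\mathbf D_j\cdot\mathbf D_{j+1}$. Hence $(H-E_F)/a$ is unitarily equivalent to

$$
\mathcal H=\sum_j\big[1-\mathbf T_j\cdot\mathbf T_{j+1}-q\,\mathbf D_j\cdot\mathbf D_{j+1}+h\,n_j\big].\tag{5}
$$

For $h>h_c$ and large $L$, the ground states are exactly the $2L+1$ states of spin $L$. Indeed, $\mathcal H$ is then a nonnegative operator plus a positive multiple of $N$. A zero-energy state therefore has $N=0$ and minimizes the spin-1 ferromagnet $\sum_j(1-\mathbf T_j\cdot\mathbf T_{j+1})$.

We use the Cartesian triplets $|\alpha\rangle=D^\alpha|s\rangle$, $\alpha=x,y,z$ [11]. On two rungs, let $P$ exchange their states, and put $|\delta\rangle=\sum_\alpha|\alpha\alpha\rangle$ and $K=|\delta\rangle\langle\delta|$. The subscripts $tt$ and $st$ denote restriction to the subspaces with no singlet and with one singlet. From $T^\alpha|\beta\rangle=i\sum_\gamma\epsilon_{\alpha\beta\gamma}|\gamma\rangle$ and $D^\alpha|\beta\rangle=\delta_{\alpha\beta}|s\rangle$ we get

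$$
\mathbf T\cdot\mathbf T'=P_{tt}-K,\qquad \mathbf D\cdot\mathbf D'=P_{st}+|\delta\rangle\langle ss|+|ss\rangle\langle\delta|.\tag{6}
$$

Completing a square gives

$$
\mathcal H=\sum_j\big[A_j-U\,n_jn_{j+1}+\mu\,n_j\big],\tag{7}
$$

where, on the bond $(j,j+1)$,

$$
A_j=(1-P)_{tt}+q(1-P)_{st}+|\phi\rangle\langle\phi|\ \ge0,\qquad|\phi\rangle=|\delta\rangle-q|ss\rangle.\tag{8}
$$

Since $n_jn_{j+1}\le n_j$, the condition $\mu\ge U$ is sufficient. This is Su's result. It ignores the fact that $A_j$ resists the clustering of singlets.

To use that fact, decompose a state as $\psi=\sum_X\psi_X$ according to the set $X$ of singlet rungs, and put $u_X=\|\psi_X\|$. The term $q(1-P)_{st}$ contributes at least $q(u_X-u_{X'})^2$ for each pair $X,X'$ related by moving a singlet across the bond.

If $X$ contains both rungs of the bond, let $X^\circ$ be $X$ with these two rungs removed. Since $\|\delta\|^2=3$, the term $|\phi\rangle\langle\phi|$ contributes, for any $c\ge0$,

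$$
\big\|\langle\delta|\psi_{X^\circ}-q\langle ss|\psi_X\big\|^2\ \ge\ (qu_X-\sqrt3\,u_{X^\circ})_+^2\ \ge\ \frac{q^2c}{c+3}\,u_X^2-c\,u_{X^\circ}^2 .\tag{9}
$$

For each bond $b$ we may choose $c=c_b$ depending on the configuration outside $b$.

Now let $\Psi$ be any positive function of $X$. Following Barta [12], use

$$2u_Xu_{X'}\le u_X^2\,\Psi(X')/\Psi(X)+u_{X'}^2\,\Psi(X)/\Psi(X').$$

This yields $\langle\psi|\mathcal H|\psi\rangle\ge\sum_XE(X)u_X^2$, with

$$
E(X)=\mu|X|+\sum_{ss\text{ bonds}}\Big[\frac{q^2c_b}{c_b+3}-U\Big]-\sum_{tt\text{ bonds}}c_b+q\sum_{X'}\Big[1-\frac{\Psi(X')}{\Psi(X)}\Big].\tag{10}
$$

The last sum runs over all moves of one singlet onto an adjacent triplet rung.

## III. Bounds on the Ferromagnetic Region

### A. Three-rung condition

Let $\alpha,\beta\ge0$ with $\alpha+\beta=\mu$. The translates of

$$
B=A_1+A_2-U(n_1n_2+n_2n_3)+\alpha(n_1+n_3)+2\beta n_2\tag{11}
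$$

add up to $2\mathcal H$. The operator $B$ conserves the parity of the number of singlets, so we treat the two parities separately.

For even parity we drop the $\phi$ terms. The configuration $ttt$ contributes a nonnegative amount. With $z=u_{sts}$, the rest is at least the sum, over $x=u_{sst}$ and $x=u_{tss}$, of

$$q(x-z)^2+(\alpha+2\beta-U)x^2+\alpha z^2\ \ge\ \Big[2\mu-U-\frac{\alpha^2}{q+\alpha}\Big]x^2.$$

For odd parity put $x=u_{sss}$ and $z=u_{tst}$. The form is at least the sum, over $y=u_{tts}$ and $y=u_{stt}$, of

$$(qx-\sqrt3y)_+^2+q(y-z)^2+\alpha y^2+\beta z^2+(\mu-U)x^2 .$$

Minimizing over $z$ replaces the three middle terms by $my^2$, where $m=\alpha+q\beta/(q+\beta)$. Applying (9) with $c=m$, we conclude that $\mathcal H\ge0$ whenever

$$
2\mu-U\ge\frac{\alpha^2}{q+\alpha},\qquad U-\mu\le\frac{q^2m}{m+3}.\tag{12}
$$

For $\alpha=0$ and $\mu=\gamma U$, these conditions read

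$$
\gamma\ge\tfrac12,\qquad(1-\gamma)\big[3q+(3+q)\gamma U\big]\le q^3\gamma .\tag{13}
$$

They hold strictly at $\gamma=1$, so $g<1$. At $\gamma=3/4$ they reduce, for $q>1$, to $(3+q)(q-1)\le4q(q+1)$, which is true. At $\gamma=1/2$ they reduce to $q^3\ge q^2+q+3$, which is true for $q\ge15/7$. This proves the upper bounds in (a).

### B. Trial states

The product over all rungs of $\sqrt q\,|z\rangle+|s\rangle$ is annihilated by every $A_j$. Its singlet density is $\rho_0=1/(1+q)$ and its energy per rung is $\rho_0(\mu-U\rho_0)$. Hence $g\ge1/(1+q)$.

More generally, consider all states built from $|z\rangle$ and $|s\rangle$. By (6), the compression of $\mathcal H$ to this subspace is the transverse-field Ising chain $\sum_j[1+x-x\sigma^z_j-q\sigma^x_j\sigma^x_{j+1}]$, with $x=h/2$. Its ground-state energy per site tends to $1+x-I$ [13], where $I$ is the integral below. Thus $h<h_c$ whenever

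$$
I\equiv\frac1{2\pi}\int_0^{2\pi}|x+qe^{ik}|\,dk>1+x .\tag{14}
$$

We check (14) at $x=(q^2+1)/4$ for $q\ge3$.

For $3\le q\le4$, use $|x+qe^{ik}|\ge(x+q)|\cos(k/2)|$. It then suffices that $2q-\pi>(\pi-2)(q^2+1)/4$. The difference of the two sides is concave in $q$, and at both endpoints the inequality reduces to $\pi<22/7$.

For $q\ge4$ we have $x>q$, so

$$I=x\sum_{k\ge0}\binom{1/2}{k}^2\Big(\frac qx\Big)^{2k}\ge x+\frac{q^2}{4x}+\frac{q^4}{64x^3}+\frac{q^6}{256x^5}.$$

The right side exceeds $1+x$ when $2q^6>5q^4+4q^2+1$, which holds. This completes (a).

As an example, take $J_1=1$ and $J_3=-2$. Su's condition requires $|J_2|\ge4$, and spin waves are stable down to $|J_2|=2$. Part (a) places the transition in $5/2<|J_2|\le3$.

### C. Two flipped spins

A state with $S^z\ge L-2$ has $|X|\le2$. Take $c_b=0$ in (10). For $|X|\le1$, a constant $\Psi$ gives $E=\mu|X|$.

For two singlets at distance $r$, take $\Psi=\lambda^r+\lambda^{L-r}$ with $\lambda=2q/(q^2+1)<1$. Then

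$$E=2\mu-2q(1-\lambda)^2/\lambda\quad\text{if they are not adjacent},$$
$$E=2\mu-U+2q(1-\lambda)+o(1)\quad\text{if they are adjacent},$$

as $L\to\infty$. Apart from the $o(1)$ term, both expressions vanish at

$$
\mu_2=\frac{U^2}{2(q^2+1)},\qquad\text{that is,}\qquad h_2=\frac{q^2+1}{2}-\frac{2}{q^2+1}.\tag{15}
$$

So these states have nonnegative energy for $h>h_2$ and large $L$.

For $q\ge3$, part (a) gives $h_c>h_2$. For $q\le3$ we have $q^3-3q^2-q-1<0$, which is equivalent to $U/(1+q)>\mu_2$. This proves the first statement of (c).

## IV. The Three Limiting Regimes

### A. Nearly equal leg and diagonal couplings

At $q=0$ the rung spins are conserved [14]. For $0<q<1/2$ choose

$$\alpha=1-2q=U-q^2,\qquad \mu=U-\frac{q^2\alpha}{\alpha+3}.$$

Then $\beta\ge0$, $m\ge\alpha$ and $2\mu-U\ge\alpha$, so (12) holds. This gives $h_c\le-1+\frac34q^2+O(q^3)$.

For the reverse bound we use an MP trial state. Place $\kappa|\delta\rangle$ on each member of a set of disjoint bonds, put singlets on the other rungs, and sum over all such sets. The two complete coverings have exponentially small weight and may be omitted. The remaining terms are orthogonal and form a dimer gas of fugacity $3\kappa^2$. Writing $\sqrt3\,\kappa=v/(1-v^2)$ with $0<v<1$, the density of dimers is $d=v^2/(1+v^2)$.

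By (6), $\mathbf T\cdot\mathbf T'$ equals $-2$ on a dimer and has zero expectation on other bonds. The operator $\mathbf D\cdot\mathbf D'$ contributes only by creating or removing a dimer, since its other actions produce odd runs of triplets. Its expectation is $2d/\kappa$. The energy per rung is therefore

$$
1+2d+h(1-2d)-\frac{2qd}{\kappa}=(1-2d)\Big[h+1+\frac{4v^2}{1-v^2}-2\sqrt3\,qv\Big].\tag{16}
$$

Taking $v=\sqrt3q/4$ gives $h_c\ge-1+\frac34q^2-9q^4/(64-12q^2)$, and (4a) follows. For $0<q\le1/4$ this also gives $h_c>-1$, so $\mu_c>1-2q\ge2q$.

We turn to (d). Let $e(\mu)\le0$ be the ground-state energy per rung of $\mathcal H$ as $L\to\infty$, and let $2q<\mu<\mu_c$. Let $\mathcal H_W$ consist of the terms of (7) contained in a window of $\ell$ consecutive rungs. Let $Q_{jk}$ project on the configurations whose first and last singlets in the window are at $j\le k$.

The operator $A_i$ is nonnegative and commutes with $Q_{jk}$ whenever $j<i$ and $i+1<k$. Therefore

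$$\mathcal H_W\ge\sum_{j\le k}Q_{jk}\mathcal H_{jk}Q_{jk},$$

where $\mathcal H_{jk}$ keeps these $A_i$ and the $U$ and $\mu$ terms of $[j,k]$.

For $j<k$, let $|s\rangle\otimes\chi\otimes|s\rangle$ be the lowest state of $\mathcal H_{jk}$ with singlets at both ends, and let $E_{jk}$ be its energy. Repeat $|s\rangle\otimes\chi$ periodically. Each period has one singlet fewer, which saves $\mu$. It also regains at most two terms $A_i$, each acting on a definite singlet. Each of these costs at most $q$, because $\langle s|A_i|s\rangle=qt+q^2n$ on the other rung. By the variational principle, $E_{jk}-\mu+2q\ge(k-j)e(\mu)$. Hence

$$
E_{jk}\ge\mu-2q-(\ell-1)|e(\mu)| ,\tag{17}
$$

and this also holds for $E_{jj}=\mu$.

If the right side of (17) is nonnegative, then $\mathcal H_W\ge0$. Summing over translates gives $(\ell-1)\mathcal H+\mu N\ge0$, so $\mu_c\le\mu+\mu/(\ell-1)$. This conclusion is false for $\ell-1=\lfloor\mu/(\mu_c-\mu)\rfloor+1$, a number not exceeding $\mu_c/(\mu_c-\mu)$. Consequently

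$$
|e(\mu)|\ge\frac{\mu-2q}{\mu_c}\,(\mu_c-\mu).\tag{18}
$$

Use a ground state at $\mu$ as a trial state just above $\mu_c$. Its singlet density must be at least $(\mu-2q)/\mu_c$ as $L\to\infty$. Above $\mu_c$ the density is zero, so (d) follows.

### B. Weakly coupled chains

At $q=1$ and $h=0$ the ladder separates into two ferromagnetic chains. Let $1/2\le q\le2$. Below, $C$ denotes absolute constants.

Take a translation-invariant density matrix, and write $\|Y\|_*=\langle Y^\dagger Y\rangle^{1/2}$, $\rho=\langle n_j\rangle$ and $\eta=\langle A_j\rangle$. By (8), on every bond $\|1-P\|_*\le2\sqrt\eta$ and $\|\langle\phi|\,\|_*\le\sqrt\eta$.

We use a path comparison familiar from exclusion processes [15]. Any three distinct rungs $i,j,k$ of a window of length $\ell\ge4$ can be brought to its first three places by at most $3\ell$ adjacent exchanges. Their product $\pi$ satisfies $\|\pi-1\|_*\le6\ell\sqrt\eta$, by telescoping. Hence, for any operator $Y$ on three rungs,

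$$
\big|\,\|Y_{ijk}\|_*-\|Y_{123}\|_*\big|\le6\ell\sqrt\eta\,\|Y\| .\tag{19}
$$

Put $x=\|n_1n_2n_3\|_*$ and $y=\|t_1n_2t_3\|_*$. Since $q\langle ss|=\langle\delta|-\langle\phi|$, Eq. (19) gives, for every triple,

$$
qx\le\langle n_jK_{ik}\rangle^{1/2}+C\ell\sqrt\eta .\tag{20}
$$

Let the window contain $N_s$ singlets and $N_t$ triplets. By (6) and $(\sum_i\mathbf T_i)^2\ge0$,

$$\sum_{i\ne k}K_{ik}\le N_t(N_t-1)+2N_t .$$

Multiply by $N_s$ and use $N_sN_t\le(\ell-1)N_s$. The average of $\langle n_jK_{ik}\rangle$ over ordered triples is then at most the average of $\langle t_in_jt_k\rangle$ plus $2\rho/(\ell-2)$. By (19), the latter average is at most $(y+C\ell\sqrt\eta)^2$.

Insert the minimizing triple in (20) and square. Since $x^2,y^2\le\rho$, we obtain

$$
x^2-y^2\le C\big[(|q-1|+\ell^{-1})\rho+\ell\sqrt{\eta\rho}+\ell^2\eta\big].\tag{21}
$$

On the other hand, translation invariance gives $\rho-2\langle n_1n_2\rangle=y^2-x^2$, so

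$$\langle\mathcal H\rangle/L=\eta+(\mu-U/2)\rho-\tfrac U2(x^2-y^2).$$

Choose $\ell=\lceil|q-1|^{-2/3}\rceil$. We have $CU\ell\sqrt{\eta\rho}\le\eta/4+C^2U^2\ell^2\rho$, and $CU\ell^2\le1/4$ for $q$ near $1$. Thus

$$
\langle\mathcal H\rangle/L\ge\eta/2+\big[\mu-U/2-C|q-1|^{8/3}\big]\rho .\tag{22}
$$

Applied to a translation-invariant mixture of ground states, this gives $\mu_c\le U/2+C|q-1|^{8/3}$. Together with $\mu_c\ge U/(1+q)$, it proves (4b).

The change at this boundary is abrupt. Fix $\mu/U=\gamma<1/2$ and compare (22) with the product state of Sec. III B. The ground-state singlet density then obeys

$$\rho\ge\frac{\rho_0(\rho_0-\gamma)}{1/2-\gamma+C|q-1|^{2/3}}\ \longrightarrow\ \frac12\qquad(q\to1).$$

For fixed $\gamma>1/2$ and $q$ near $1$, it is exactly zero.

Finally, restrict to $S^z\ge L-M$, where $N\le M$. The average of $\langle n_in_k\rangle$ over pairs in the window is at most $M\rho/(\ell-1)$. By (19),

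$$\langle n_1n_2\rangle\le\frac{2M\rho}{\ell-1}+C\ell^2\eta .$$

Take $\ell$ to be a small multiple of $1/|q-1|$, so that $CU\ell^2\le1$. Then $\langle\mathcal H\rangle/L\ge(\mu-CM|q-1|U)\rho$. This is nonnegative if $\mu\ge U/4$ and $M\le c/|q-1|$. Since $\mu_c\ge U/3$, the proof of (c) is complete.

### C. Strong rung coupling

Part (a) gives the lower bound in (4c). For the upper bound, set

$$h=\tfrac12(q^2+1)+\frac{\Lambda}{q},\qquad\text{so that}\qquad 2\mu-U+2q=4+\frac{2\Lambda}{q},$$

with a constant $\Lambda$ fixed below. We show that $E(X)\ge0$ in (10) for large $q$ and $L$. Call a maximal block of consecutive singlets a *run*.

*Choice of $c_b$.* Count the consecutive singlets immediately to the left and immediately to the right of the bond $b$. Put

- $c_b=0$ if both counts are zero;
- $c_b=12/q$ if both lie in $\{0,2\}$ and not both are zero;
- $c_b=q$ otherwise.

An $ss$ bond contributes at least $-q^2+6q-17$ to (10) when $c_b=12/q$, and at least $-q-1$ when $c_b=q$.

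Charge the cost $c_b$ of a $tt$ bond to an adjacent run. Choose a run of length $2$ if $c_b=12/q$, and a run of another length if $c_b=q$. Each run also receives $2q$ from the constant terms in the last sum of (10). Apart from the ratios $\Psi(X')/\Psi(X)$, a run of length $m$ then contributes an amount $R_m$ with

$$
\begin{aligned}
R_2&\ge4+(2\Lambda-24)/q,\qquad R_4\ge3q-25,\qquad R_6\ge2q^2-10q-6,\\
R_m&\ge m\,(q^2/2-3q)\qquad\text{for all other }m .
\end{aligned}\tag{23}
$$

Here we used that a run of length $4$ contains two bonds with $c_b=12/q$, a run of length $6$ contains one, and no other run contains any.

*Choice of $\Psi$.* Call two runs of odd length *linked* if a single triplet separates them. Let $\nu(X)$ be the number of odd runs, and $\omega(X)$ the number of odd runs linked on both sides. Take

$$\Psi(X)=w^{-\nu(X)/2}\,2^{\omega(X)},$$

with $w=q/2-O(1)$ fixed below.

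The empty configuration has $E=0$. A configuration with at most two triplets has at most four moves, while its other terms grow linearly in $L$. It therefore has $E>0$ for large $L$.

In all remaining configurations a move changes $\omega$ by at most $4$. We charge its cost $q\Psi(X')/\Psi(X)$ to runs as follows.

1. *$\nu$ increases by two.* The singlet leaves an even run, and two linked odd runs are formed. Charge $q/w$ to the even run. The cost is larger only if a further odd run becomes linked to one of the new runs. In that case charge the excess, at most $16q/w$, to that odd run. Each odd run receives a bounded number of such charges.

2. *$\nu$ is unchanged.* The singlet leaves or joins an odd run. Charge the cost, at most $16q$, to that run. Each odd run takes part in at most four such moves.

3. *$\nu$ decreases by two.* The singlet passes between two linked odd runs, and no new link is created. Consider a maximal chain of $r$ linked runs. If $r=2$, there are two such moves, each costing at most $qw$. If $r\ge3$, there are at most $2r$. Each of them lowers $\omega$, and so costs at most $qw/2$. In both cases it suffices to charge $qw$ to each run of the chain.

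An odd run thus pays at most $qw+C_0q$, where $C_0$ is an absolute constant. By (23) this is covered if $w=q/2-C_0-3$.

An even run pays at most $2q/w\le4+16(C_0+3)/q$ for large $q$. By (23) this is covered if $\Lambda=12+8(C_0+3)$.

Hence $E(X)\ge0$ for all $X$, which proves (4c).

## V. Summary and Conclusion

We have enlarged the region in which the ferromagnetic MP state of the ladder (1) is proved to be an exact ground state. For $0<J_1<|J_3|$ and $J_2,J_3<0$, the condition

$$|J_2|\ge2J_1+\frac{k\,J_1^2}{|J_3|-J_1}$$

was known to be sufficient with $k=2$. It is sufficient with $k=3/2$ everywhere, and with $k=1$ for $J_1\ge\frac4{11}|J_3|$. The optimal $k$ tends to $1$ at both ends of the interval. There the exact boundary is

$$|J_2|=2J_1+\frac{J_1^2}{|J_3|}+o(J_1^2)\quad(J_1\to0),\qquad |J_2|=\frac{J_1^2+J_3^2}{2|J_1+J_3|}+O\big((J_1+J_3)^2\big)\quad(J_1\to|J_3|),$$

at fixed $J_3$.

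For $q\ne0,1$ the ferromagnet is lost before any state with one or two flipped spins becomes unstable. For $3/5\le J_1/J_3\le5/3$ with $J_1,J_3<0$, it is lost through a first-order transition.

The sufficient conditions extend to bilayers on the $d$-dimensional hypercubic lattice, with $J_2$ replaced by $J_2/d$, because such a bilayer Hamiltonian is a sum of ladder Hamiltonians. The product state of Sec. III B also applies there, so (4b) holds in every dimension after the same replacement.

We have not obtained $g(q)$ in closed form. We also leave open whether $g\le1/2$ for $1<q<15/7$, and the order of the transition at fixed $q>1/4$.
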